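\documentclass[a4paper,12pt]{article}
\title{Smooth complete toric varieties whose Mori cones are not generated by primitive relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\proof}{Proof. \quad}
\newcommand{\qed}{\hfill q.e.d.}
\newcommand{\G}{\mathop{\rm G}\nolimits}
\newcommand{\PC}{\mathop{\rm PC}\nolimits}
\newcommand{\NE}{{\bf NE}}
\newcommand{\PR}{{\bf PR}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\R}{{\bf R}}

\begin{document}
\maketitle

\renewcommand{\thefootnote}{}
\footnotetext{{\em $2020$ Mathematics Subject Classification\/}.
Primary 14M25; Secondary 14C20, 14E30.}

\begin{abstract}
We construct, in every dimension at least five, a smooth complete toric variety whose Mori cone is not generated by its primitive relations. This answers a question of Casagrande and disproves a conjecture of Cox and von Renesse. We also show that the ampleness criterion by primitive relations fails without projectivity, and that it remains valid for effective divisors.
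\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A {\em primitive collection} of a smooth complete toric $d$-fold $X$ is a minimal set of ray generators which does not generate a cone of the fan. Each primitive collection determines a curve class, called its {\em primitive relation}. If $X$ is projective, these classes generate the Mori cone, so they decide which divisors are nef and which are ample (see Batyrev \cite{batyrev} and Reid \cite{reid}).

Casagrande \cite[Section 1]{casagrande} asked whether the primitive relations still generate the Mori cone when $X$ is {\em not projective}. She proved that they do if a single smooth equivariant blow-up makes $X$ projective. Cox and von Renesse extended Batyrev's theorem to quasi-projective toric varieties whose fans have convex support of full dimension, and conjectured that quasi-projectivity is unnecessary \cite[Conjecture 4.2]{cvr}.

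We show that the answer to the question is negative, and hence that the conjecture is false, for smooth complete toric $d$-folds with any $d\geq 5$. Our smallest example is a $5$-fold with twelve rays whose canonical divisor is nonnegative on every primitive relation. We also obtain an $8$-fold whose primitive relations generate a strictly convex cone although its Mori cone is the whole space, and a $7$-fold whose primitive relations lie in a hyperplane (see Section \ref{examples}). They are made by gluing copies of smaller non-projective fans, among them those of Oda \cite{oda} and Fujino-Payne \cite{fp} (see Section \ref{construction}). Finally, we prove versions of the ampleness and nefness criteria which need no projectivity assumption (see Section \ref{effective}).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Primitive relations and the Mori cone}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

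This section fixes the notation and recalls the known cases of the problem. Our general references are Cox-Little-Schenck \cite{cls} and Oda \cite{oda}.

Let $\Sigma$ be a complete simplicial fan in a lattice $N$ of rank $d$, let $X$ be its toric variety, and let $\G(\Sigma)$ be the set of primitive generators of its rays. A subset of $\G(\Sigma)$ which is the set of generators of a cone of $\Sigma$ is called a {\em face}. The empty set is a face. Every $u\in N_{\R}$ is, in exactly one way, a linear combination with positive coefficients of the elements of a face. We call this expression the {\em normal form} of $u$.

We identify the space $N_1(X)$ of real curve classes with the space of linear relations $\sum c_xx=0$ among the elements of $\G(\Sigma)$. By a divisor we mean a torus invariant ${\bf Q}$-divisor $D=\sum d_xD_x$, where $D_x$ is the prime divisor of $x$. Its intersection number with the above relation is $\sum c_xd_x$. The Mori cone is denoted by $\NE(X)\subset N_1(X)$.

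\begin{Def}
{\rm
A {\em primitive collection} is a minimal subset of $\G(\Sigma)$ which is not a face. We write $\PC(\Sigma)$ for the set of them. For $P=\{x_1,\ldots,x_m\}\in\PC(\Sigma)$, the equality
$$x_1+\cdots+x_m=a_1y_1+\cdots+a_ny_n$$
whose right-hand side is the normal form of the left-hand side is the {\em primitive relation} of $P$. The relation $\sum x_i-\sum a_jy_j=0$ is a class $r(P)\in N_1(X)$. We put
$$\deg P:=\left(-K_X\cdot r(P)\right)=m-\sum_j a_j,\qquad
\PR(X):=\sum_{P\in\PC(\Sigma)}\R_{\geq0}\,r(P).$$
}
\end{Def}

For $D=\sum d_xD_x$, let $\varphi_D$ be the function on $N_{\R}$ which is linear on each cone and satisfies $\varphi_D(x)=d_x$. It is {\em convex} if $\varphi_D(u+v)\leq\varphi_D(u)+\varphi_D(v)$ for all $u$ and $v$.

\begin{Prop}[see \cite{cls}, \cite{cvr}]\label{standard}
The cone $\NE(X)$ is rational polyhedral and is dual to the nef cone. A divisor $D$ is nef if and only if $\varphi_D$ is convex. It is ample if and only if $m_\sigma(x)<d_x$ for every maximal cone $\sigma$ and every generator $x\not\in\sigma$, where $m_\sigma$ is the linear function which agrees with $\varphi_D$ on $\sigma$.
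\end{Prop}

Since $(D\cdot r(P))=\sum_{x\in P}\varphi_D(x)-\varphi_D(\sum_{x\in P}x)$, we always have $\PR(X)\subset\NE(X)$. Equality holds if and only if every divisor which is nonnegative on all the $r(P)$ is nef. It is known in the following cases.

\begin{Prop}[Batyrev \cite{batyrev}, Reid \cite{reid}, Cox-von Renesse \cite{cvr}]
If $X$ is projective, then $\PR(X)=\NE(X)$.
\end{Prop}

\begin{Prop}[Casagrande \cite{casagrande}]\label{oneblowup}
If $X$ is smooth and its blow-up along some orbit closure is projective, then $\PR(X)=\NE(X)$.
\end{Prop}

The conjecture of Cox and von Renesse asserts, in particular, that $\PR(X)=\NE(X)$ for every complete simplicial fan. Casagrande's question is the smooth case.

We shall also need a family of singular $3$-dimensional fans. The case $a=1$ is due to Berchtold-Hausen \cite[Example 10.2]{bh}, and the family appears in Rossi-Terracini \cite[Section 3]{rt}. We include a proof in our coordinates.

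\begin{Lem}\label{octa}
Let $e_1,e_2,e_3$ be a basis of $\Z^3$, with indices read modulo $3$, and let $a$ be a positive integer. Put $(a_1,a_2,a_3)=(a,1,1)$ and $f_i=-e_i-a_ie_{i+1}$. Then there is a complete simplicial fan $\Delta_a$ with generators $e_i,f_i$ whose primitive collections are the three pairs $\{e_i,f_i\}$. The cone $\langle f_1,f_2,f_3\rangle$ has index $a+1$, and the other maximal cones are smooth.
\end{Lem}

\proof
We must show that every $u=\sum u_ie_i$ is uniquely of the form $\sum(\alpha_ie_i+\beta_if_i)$ with $\alpha_i,\beta_i\geq0$ and $\alpha_i\beta_i=0$. The equations are $\alpha_i-\beta_i=u_i+a_{i-1}\beta_{i-1}$. So the $\alpha_i$ are determined by the $\beta_i$, and the conditions on the $\beta_i$ are
$$\beta_i=\max\{0,\,-u_i-a_{i-1}\beta_{i-1}\}\qquad(i=1,2,3).$$
Thus $\beta_1$ must be a fixed point of a composite of three continuous non-increasing functions on $\R$. The composite is non-increasing, so it has exactly one fixed point.

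If a maximal cone contains some $e_i$, then the matrix of its generators is triangular with diagonal entries $\pm1$, after a cyclic renumbering. Finally, $|\det(f_1,f_2,f_3)|=a+1$.\qed

\begin{Rem}\label{singular}
{\rm
The primitive relations of $\Delta_1$ are $e_i+f_i=e_{i+2}+f_{i+1}$, and they have degree $0$. Hence this known singular fan already contradicts the conjecture, although we have not seen this pointed out. Resolving the singular point gives Oda's $3$-fold, to which Proposition \ref{oneblowup} applies (see \cite[Section 2]{casagrande}). So the smooth case requires a different construction.
}
\end{Rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Construction}\label{construction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We first describe an operation which removes one ray from each of several smooth complete fans and glues the remaining parts. After that, we prepare the three fans to which it will be applied.

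Let $s\geq2$. For $1\leq k\leq s$, let $\Sigma_k$ be a smooth complete fan in a lattice $N_k$ of rank $n_k$, and fix $z_k\in\G(\Sigma_k)$. Let $B_k$ be the set of faces of $\Sigma_k$ which do not contain $z_k$, and put
$$L_k:=\{\sigma\in B_k\mid\sigma\cup\{z_k\}\mbox{ is a face of }\Sigma_k\}.$$
We write $|B_k|$ and $|L_k|$ for the unions of the corresponding cones. Put
$$N:=(N_1\oplus\cdots\oplus N_s)/\Z(z_1,\ldots,z_s).$$
Each $N_k$ is a sublattice of $N$, and $z_1+\cdots+z_s=0$ in $N$.

The cones of $L_k$ project isomorphically onto the cones of the fan of the divisor $D_{z_k}$, which is a smooth complete fan in $N_k/\Z z_k$. Therefore, for each $u\in(N_k)_{\R}$, there is a unique real number $h_k(u)$ such that
$$u+h_k(u)z_k\in|L_k|,$$
and $h_k(u)$ is an integer if $u\in N_k$.

\begin{Prop}\label{glue}
The sets $\sigma_1\cup\cdots\cup\sigma_s$, where $\sigma_k\in B_k$ for every $k$ and $\sigma_k\in L_k$ for at least one $k$, are the faces of a smooth complete fan $\Sigma$ in $N$, of dimension $n_1+\cdots+n_s-1$. The set $\G(\Sigma)$ is the disjoint union of the sets $\G(\Sigma_k)\setminus\{z_k\}$. The primitive collections of $\Sigma$ are the following.
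\begin{enumerate}
\item The collections $P\in\PC(\Sigma_k)$ with $z_k\not\in P$. The primitive relation of $P$ in $\Sigma$ is obtained from the one in $\Sigma_k$ by substituting $\sum_{l\neq k}(-z_l)$ for $z_k$, where $-z_l$ is written in its normal form in $\Sigma_l$.
\item The unions $I_1\cup\cdots\cup I_s$, where $z_k\not\in I_k$ and $I_k\cup\{z_k\}\in\PC(\Sigma_k)$ for every $k$. Let $u_k$ be the sum of the elements of $I_k$, and put $t=\min_kh_k(u_k)$. Then $t\geq1$, and the primitive relation is
$$u_1+\cdots+u_s=(u_1+tz_1)+\cdots+(u_s+tz_s),$$
where $u_k+tz_k$ is written in its normal form in $\Sigma_k$.
\end{enumerate}
\end{Prop}

We say that $\Sigma$ is obtained by {\em gluing} the $\Sigma_k$ along the $z_k$. Its toric variety is a quotient of an open subset of the product of the given varieties by a one-parameter subgroup. Complete quotients of this kind go back to Bia{\l}ynicki-Birula and Sommese \cite{bbs}. The proof rests on the next lemma.

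\begin{Lem}\label{height}
For $u\in(N_k)_{\R}$ and $t\in\R$, we have $u+tz_k\in|B_k|$ if and only if $t\leq h_k(u)$.
\end{Lem}

\proof
A point lies outside $|B_k|$ exactly when $z_k$ occurs in its normal form, that is, when it equals $v+cz_k$ with $v\in|L_k|$ and $c>0$. For the point $u+tz_k$, this means that $t-c=h_k(u)$ for some $c>0$.\qed

\bigskip

Proof of Proposition \ref{glue}. \quad The sets in the statement form a subfan $\widetilde{\Sigma}$ of the product fan $\Sigma_1\times\cdots\times\Sigma_s$. Take any point $(u_1,\ldots,u_s)$ of the product space. By Lemma \ref{height}, the point
$$(u_1+tz_1,\ldots,u_s+tz_s)$$
lies in the support of $\widetilde{\Sigma}$ if and only if $t=\min_kh_k(u_k)$. Hence the projection from this support to $N_{\R}$ is bijective, and the images of the cones of $\widetilde{\Sigma}$ form a complete simplicial fan $\Sigma$ with the same faces. If all the $u_k$ are lattice points, then $t$ is an integer. So every point of $N$ has a normal form with integer coefficients, and $\Sigma$ is smooth. Since $s\geq2$ and $\emptyset\in L_l$ for every $l$, each member of $B_k$ is a face of $\Sigma$. This gives the description of $\G(\Sigma)$.

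Let $S_k\subset\G(\Sigma_k)\setminus\{z_k\}$. The union $S_1\cup\cdots\cup S_s$ fails to be a face if and only if some $S_k$ is not in $B_k$, or every $S_k$ is in $B_k\setminus L_k$. The minimal sets of the first kind are those in (1). A set $I_k$ is a minimal member of $B_k\setminus L_k$ if and only if $z_k\not\in I_k$ and $I_k\cup\{z_k\}\in\PC(\Sigma_k)$. So the minimal sets of the second kind are those in (2).

In case (1), write the primitive relation in $\Sigma_k$ as $\sum_{x\in P}x=v+az_k$, where $z_k$ does not occur in $v$. If $a=0$, then $v$ is also a normal form in $\Sigma$. If $a>0$, then $v\in|L_k|$. Moreover, $-z_l\in|B_l|$ by Lemma \ref{height}, because $h_l(0)=0$. Hence $v+a\sum_{l\neq k}(-z_l)$ is a normal form in $\Sigma$.

In case (2), $u_k$ is a lattice point of $|B_k|\setminus|L_k|$, so $h_k(u_k)\geq1$. The normal form of $u_1+\cdots+u_s$ was computed in the first paragraph.\qed

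\bigskip

We now list three smooth complete fans, each with a distinguished generator $z$. In each case, $L$ denotes the set of faces $\sigma\not\ni z$ for which $\sigma\cup\{z\}$ is a face. To verify a displayed primitive relation, it suffices to check the equality and to note that the generators on the right contain no primitive collection.

\bigskip

(I) \underline{Oda's $3$-fold} (see \cite{oda}).

\bigskip

Start from $\Delta_1$, so that $f_i=-e_i-e_{i+1}$. Subdivide the cone $\langle f_1,f_2,f_3\rangle$, of index $2$, at
$$z=\frac{1}{2}(f_1+f_2+f_3)=-e_1-e_2-e_3.$$
The resulting fan $\Sigma_{\rm I}$ is smooth. The new primitive collections are $\{f_1,f_2,f_3\}$ and the pairs $\{z,e_i\}$. The primitive relations are
$$e_i+f_i=e_{i+2}+f_{i+1},\quad f_1+f_2+f_3=2z,\quad z+e_i=f_{i+1}\qquad(i\in\Z/3\Z).$$
The set $L$ consists of the proper subsets of $\{f_1,f_2,f_3\}$, and the normal form of $-z$ is $e_1+e_2+e_3$.

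\bigskip

(II) \underline{The $3$-fold of Fujino and Payne} (see \cite[Example 1]{fp}).

\bigskip

Start from $\Delta_2$, so that $f_1=-e_1-2e_2$, $f_2=-e_2-e_3$ and $f_3=-e_3-e_1$. Subdivide the cone $\langle f_1,f_2,f_3\rangle$, of index $3$, at
$$w=\frac{1}{3}(f_1+f_2+2f_3)=-e_1-e_2-e_3.$$
The only singular cone is now $\langle w,f_1,f_2\rangle$, of index $2$. Subdivide it at
$$z=\frac{1}{2}(w+f_1+f_2)=-e_1-2e_2-e_3.$$
The resulting fan $\Sigma_{\rm II}$ is smooth. Each subdivision adds as primitive collections the set of generators of the subdivided cone, and the pairs consisting of the new generator and a generator outside that cone. So the primitive relations are
$$\begin{array}{lll}
e_1+f_1=2e_3+2f_2, & e_2+f_2=e_1+f_3, & e_3+f_3=2e_2+f_1,\\
w+e_1=f_2, & w+e_2=f_3, & w+e_3=e_2+f_1,\\
z+e_1=e_3+2f_2, & z+e_2=w, & z+e_3=f_1,\\
z+f_3=2w, & f_1+f_2+f_3=w+z, & w+f_1+f_2=2z.
\end{array}$$
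The set $L$ consists of the proper subsets of $\{w,f_1,f_2\}$, and the normal form of $-z$ is $e_1+2e_2+e_3$. Note that $e_1+2z=f_1+2f_2\in|L|$.

\bigskip

(III) \underline{${\bf P}^4$ blown up along a cycle of four lines.}

\bigskip

Here we use Hironaka's method of blowing up curves in an order which depends on the point (see \cite[Appendix B]{hartshorne}). Let $e_1,\ldots,e_4$ be a basis of $\Z^4$, with indices read modulo $4$, and put $z=-e_1-\cdots-e_4$. In the fan of ${\bf P}^4$, consider the faces
$$\sigma_i=\{z,e_{i+1},e_{i+2},e_{i+3}\}\quad\mbox{and}\quad\tau_i=\{z,e_{i+2},e_{i+3}\}.$$
The sum of the elements of $\tau_i$ is $f_i:=-e_i-e_{i+1}$. The face $\sigma_i$ contains $\tau_i$ and $\tau_{i-1}$, and no other $\tau_j$. Subdivide the cone of $\sigma_i$ first at $f_i$ and then at $f_{i-1}$. A proper subset of $\sigma_i$ contains at most one of $\tau_i$ and $\tau_{i-1}$, so these subdivisions agree on common faces. Together with $\langle e_1,\ldots,e_4\rangle$, they form a smooth complete fan $\Sigma_{\rm III}$.

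The minimal non-faces contained in $\sigma_i\cup\{f_{i-1},f_i\}$ are $\tau_i$, $\tau_{i-1}$ and $\{e_{i-1},f_{i-1}\}$. The vectors $f_i$ and $f_{i+2}$ lie in no common cone of the fan of ${\bf P}^4$, so $\{f_i,f_{i+2}\}$ is not a face either. Conversely, let $S$ be a set of generators which contains none of the sets $\tau_i$, $\{e_i,f_i\}$ and $\{f_i,f_{i+2}\}$. If $S\cap\{f_1,\ldots,f_4\}$ is nonempty, it equals $\{f_i\}$ or $\{f_{i-1},f_i\}$ for some $i$. Then $e_i\not\in S$, so $S\subset\sigma_i\cup\{f_{i-1},f_i\}$. Otherwise, $S$ is contained in $\{e_1,\ldots,e_4\}$ or in some $\sigma_i$. In all cases $S$ is a face. Thus the primitive relations are
$$e_i+f_i=e_{i+2}+f_{i+1},\quad f_i+f_{i+2}=z,\quad z+e_i+e_{i+1}=f_{i+2}\qquad(i\in\Z/4\Z).$$
Each $\{f_i\}$ belongs to $L$, and the normal form of $-z$ is $e_1+\cdots+e_4$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The examples}\label{examples}
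%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We glue copies of the three fans above along their generators $z$. The generators of the second and third copies are marked by one and two primes. Each list of primitive relations below is complete by Proposition \ref{glue}.

\bigskip

(I) \underline{Two copies of $\Sigma_{\rm I}$.} We obtain a smooth complete toric $5$-fold $X_{\rm I}$ with twelve generators. Its lattice is generated by the $e_i$ and $e'_i$ subject to $\sum e_i+\sum e'_i=0$, and the other generators are $f_i=-e_i-e_{i+1}$ and $f'_i=-e'_i-e'_{i+1}$. There are seventeen primitive relations, where $i,j\in\Z/3\Z$.
\begin{center}
\begin{tabular}{|l||c|c|} \hline
Primitive relation & Number & Degree \\ \hline\hline
$e_i+f_i=e_{i+2}+f_{i+1}$ & 3 & $0$ \\ \hline
$e'_i+f'_i=e'_{i+2}+f'_{i+1}$ & 3 & $0$ \\ \hline
$e_i+e'_j=f_{i+1}+f'_{j+1}$ & 9 & $0$ \\ \hline
$f_1+f_2+f_3=2e'_1+2e'_2+2e'_3$ & 1 & $-3$ \\ \hline
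$f'_1+f'_2+f'_3=2e_1+2e_2+2e_3$ & 1 & $-3$ \\ \hline
\end{tabular}
\end{center}
Hence the canonical divisor is nonnegative on $\PR(X_{\rm I})$. Now let $C$ be the invariant curve of the face $\{e_1,e_2,f'_1,f'_2\}$. The two maximal faces containing it are obtained by adding $e_3$ and $f_3$, so the class of $C$ is the relation $e_3+f_3+e_1=0$. Thus $(K_{X_{\rm I}}\cdot C)=-3$, and the class of $C$ is not in $\PR(X_{\rm I})$.

\bigskip

(II) \underline{Three copies of $\Sigma_{\rm II}$.} We obtain a smooth complete toric $8$-fold $X_{\rm II}$ with $21$ generators. Give each generator $x$ a weight $b(x)$, the same in all three copies, as follows.
\begin{center}
\begin{tabular}{|c||c|c|c|c|c|c|c|} \hline
$x$ & $e_1$ & $e_2$ & $e_3$ & $f_1$ & $f_2$ & $f_3$ & $w$ \\ \hline
$b(x)$ & 3 & 3 & 4 & 10 & 10 & 11 & 6 \\ \hline
\end{tabular}
\end{center}
Put $D=-\sum b(x)D_x$. Then $(D\cdot r(P))$ is the total weight of the right-hand side of the primitive relation minus that of the left-hand side.

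The relations of type (1) which come from the first copy are given in the next table. Here $z$ stands for $e'_1+2e'_2+e'_3+e''_1+2e''_2+e''_3$, which has weight $26$. The other two copies are symmetric.
\begin{center}
\begin{tabular}{|l||c|c|} \hline
Primitive relation & Left weight & Right weight \\ \hline\hline
$e_1+f_1=2e_3+2f_2$ & 13 & 28 \\ \hline
$e_2+f_2=e_1+f_3$ & 13 & 14 \\ \hline
$e_3+f_3=2e_2+f_1$ & 15 & 16 \\ \hline
$w+e_1=f_2$ & 9 & 10 \\ \hline
$w+e_2=f_3$ & 9 & 11 \\ \hline
$w+e_3=e_2+f_1$ & 10 & 13 \\ \hline
$f_1+f_2+f_3=w+z$ & 31 & 32 \\ \hline
$w+f_1+f_2=2z$ & 26 & 52 \\ \hline
\end{tabular}
\end{center}

A primitive collection of type (2) consists of one element $x\in\{e_1,e_2,e_3,f_3\}$ from each copy. We have $t=2$ for $\{e_1,e'_1,e''_1\}$, and $t=1$ for the others. The right-hand side is obtained by replacing each $x$ by the normal form of $x+tz$ in its own copy of $\Sigma_{\rm II}$. Each such replacement increases the weight.
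\begin{center}
\begin{tabular}{|c||c|c|c|c|c|} \hline
$(x,t)$ & $(e_1,2)$ & $(e_1,1)$ & $(e_2,1)$ & $(e_3,1)$ & $(f_3,1)$ \\ \hline\hline
$x+tz$ & $f_1+2f_2$ & $e_3+2f_2$ & $w$ & $f_1$ & $2w$ \\ \hline
Weight of $x$ & 3 & 3 & 3 & 4 & 11 \\ \hline
Weight of $x+tz$ & 30 & 24 & 6 & 10 & 12 \\ \hline
\end{tabular}
\end{center}
Therefore $(D\cdot r(P))>0$ for every primitive collection $P$.

Next, we show that every nef divisor on $X_{\rm II}$ is numerically trivial. Let $\varphi$ be the convex function of a nef divisor. On the subspace $(N_k)_{\R}$ of the $k$-th copy, let $m_k$ be the linear function which agrees with $\varphi$ at $e_1,e_2,e_3$, and put $c_i=\varphi(f_i)-m_k(f_i)$. Since $-f_i\in\langle e_1,e_2,e_3\rangle$, convexity gives $c_i\geq0$. The first three relations of type (1) give
$$c_1\geq2c_2,\quad c_2\geq c_3,\quad c_3\geq c_1.$$
Hence $c_1=c_2=c_3=0$. Every $u\in(N_k)_{\R}$ is a nonnegative combination of the $e_i$ and $f_i$, so $\varphi(u)\leq m_k(u)$. As $\varphi(u)+\varphi(-u)\geq0$, we get $\varphi=m_k$ on $(N_k)_{\R}$. Applying convexity to $\sum z_k=0$ and to $\sum(-z_k)=0$, we find $\sum m_k(z_k)=0$. So the $m_k$ define a linear function on $N_{\R}$. It agrees with $\varphi$ at every generator, and thus equals $\varphi$. By Proposition \ref{standard}, the Mori cone of $X_{\rm II}$ is the whole space of curve classes.

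\bigskip

(III) \underline{Two copies of $\Sigma_{\rm III}$.} We obtain a smooth complete toric $7$-fold $X_{\rm III}$ with sixteen generators. Its primitive relations are
$$\begin{array}{ll}
e_i+f_i=e_{i+2}+f_{i+1}, & f_i+f_{i+2}=e'_1+e'_2+e'_3+e'_4,\\
e'_i+f'_i=e'_{i+2}+f'_{i+1}, & f'_i+f'_{i+2}=e_1+e_2+e_3+e_4,
\end{array}$$
$$e_i+e_{i+1}+e'_j+e'_{j+1}=f_{i+2}+f'_{j+2}\qquad(i,j\in\Z/4\Z).$$
The divisor
$$H=\sum_{i=1}^4\left(D_{e_i}+D_{e'_i}+2D_{f_i}+2D_{f'_i}\right)$$
vanishes on all of them. It is not numerically trivial, because it takes the value $4$ on the relation $e_1+e_2+f_1=0$.

\bigskip

(IV) \underline{$X_{\rm II}$ glued with projective spaces.} In Proposition \ref{glue}, let $s=2$ and let $\Sigma_2$ be the fan of ${\bf P}^n$, with generators $x_1,\ldots,x_n,z_2$. Then $-z_2=x_1+\cdots+x_n$, and $t=1$ for every collection of type (2). So the primitive relations of $\Sigma$ are those of $\Sigma_1$, with $z_1$ replaced by $x_1+\cdots+x_n$ on whichever side it occurs. This special case is the known wedge construction (see Ewald \cite{ewald} and Bahri-Bendersky-Cohen-Gitler \cite{bbcg}).

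Apply it successively to all the generators $x$ of $X_{\rm II}$, with $n=b(x)$. The result $X_{\rm IV}$ has dimension $8+\sum(b(x)-1)=128$. The degrees of its primitive collections are the negative numbers $-(D\cdot r(P))$ of (II).

\bigskip

Let $d\geq5$. The primitive relations of $X_{\rm I}\times{\bf P}^{d-5}$ are those of the two factors. So the pull-back of $K_{X_{\rm I}}$ is nonnegative on all of them, and it is not nef. Collecting the above, we have proved our main result.

\begin{Thm}\label{main}
For every $d\geq5$, there is a smooth complete toric $d$-fold $X$ with $\PR(X)\neq\NE(X)$. Moreover, there are smooth complete toric varieties with the following properties.
\begin{enumerate}
\item $X_{\rm I}$ has dimension $5$ and Picard number $7$, and all its primitive collections have degree at most $0$.
\item $X_{\rm II}$ has dimension $8$ and carries a divisor which is positive on every primitive relation. In particular, $\PR(X_{\rm II})$ is strictly convex. However, $\NE(X_{\rm II})=N_1(X_{\rm II})$.
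\item $X_{\rm III}$ has dimension $7$, and its primitive relations do not span the vector space $N_1(X_{\rm III})$.
\item All the primitive collections of $X_{\rm IV}$ have negative degree.
\end{enumerate}
\end{Thm}

\begin{Rem}
{\rm
Complete toric varieties of dimension at most $2$ are projective. So, by Remark \ref{singular} and by taking products, the equality $\PR(X)=\NE(X)$ holds for all complete simplicial toric $d$-folds if and only if $d\leq2$. For smooth $X$, we do not know whether it always holds when $d=3$ or $d=4$.
}
\end{Rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Effective divisors on complete toric varieties}\label{effective}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The divisors which violate the nefness and ampleness criteria on $X_{\rm I}$ and $X_{\rm II}$ are negatives of effective divisors. We now examine the criteria for effective divisors. Recall that $D$ is big if and only if it is ${\bf Q}$-linearly equivalent to a divisor $\sum d_xD_x$ with all $d_x>0$.

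\begin{Thm}\label{positive}
Let $X$ be a complete simplicial toric $d$-fold with fan $\Sigma$, and let $D$ be a divisor on $X$.
\begin{enumerate}
\item If $D$ is effective and $(D\cdot r(P))>0$ for every $P\in\PC(\Sigma)$, then $D$ is ample. In particular, $X$ is projective.
\item If $d=3$, $D$ is big and $(D\cdot r(P))\geq0$ for every $P\in\PC(\Sigma)$, then $D$ is nef.
\end{enumerate}
\end{Thm}

\proof
Write $D=\sum d_xD_x$. We have $d_x\geq0$ in (1), and we may assume $d_x>0$ in (2). For $u\in N_{\R}$, put
$$\psi(u):=\min\Big\{\sum c_xd_x\ \Big|\ c_x\geq0,\ \sum c_xx=u\Big\}.$$
This linear program is feasible and bounded below, so the minimum is attained. The function $\psi$ is convex.

(1) Let $c=(c_x)$ attain the minimum, and suppose that its support contains a primitive collection $P$. The coefficients of $r(P)$ are positive only on $P$. Hence $c-\varepsilon r(P)$ is feasible for small $\varepsilon>0$, and it has a smaller value, which is absurd. So the normal form of $u$ is the only minimizer.

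Let $\sigma$ be a maximal cone and $x\not\in\sigma$ a generator. Choose $v$ in the interior of $\sigma$ so that $v+x\in\sigma$. The normal form of $v$ plus $x$ is a feasible expression of $v+x$ other than its normal form. Therefore $m_\sigma(v+x)<m_\sigma(v)+d_x$, that is, $m_\sigma(x)<d_x$. By Proposition \ref{standard}, $D$ is ample.

(2) It suffices to show that $\varphi_D(u)=\psi(u)$ for $u\neq0$. By linear programming duality, there is a linear function $m$ such that $m(x)\leq d_x$ for all generators $x$, $m(u)=\psi(u)$, and $u$ lies in the cone generated by
$$S:=\{x\in\G(\Sigma)\mid m(x)=d_x\}.$$
Let $P\subset S$ be a primitive collection, with primitive relation $\sum_{x\in P}x=\sum a_jy_j$. Then
$$0\leq(D\cdot r(P))=\sum_ja_j\left(m(y_j)-d_{y_j}\right),$$
so every $y_j$ belongs to $S$.

Since $m>0$ on $S$, the rays of $S$ meet the plane $\{m=1\}$ in a finite set, which we identify with $S$. The faces of $\Sigma$ contained in $S$ form a simplicial complex $K$ in this plane, with vertex set $S$. Its edges do not cross, so they extend to a triangulation $T$ of the convex hull of $S$ with vertex set $S$ (see \cite[Section 3.1]{drs}). A triangle of $K$ is bounded by edges of $T$ and contains no further point of $S$. Hence $K$ is a subcomplex of $T$.

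Suppose that $K\neq T$. The vertex set $P$ of a minimal simplex of $T$ not in $K$ is a primitive collection. The ray of $\sum_{x\in P}x$ meets the relative interior of this simplex. As all the $y_j$ belong to $S$, it also meets the relative interior of a simplex of $K$. Distinct simplices of $T$ have disjoint relative interiors, so this is impossible. Thus $K=T$. The normal form of $u$ therefore involves only elements of $S$, and $\varphi_D(u)=m(u)=\psi(u)$.\qed

\bigskip

By Theorem \ref{main} (2), effectivity cannot be omitted from Theorem \ref{positive} (1). The restriction on the dimension in Theorem \ref{positive} (2) is also necessary.

\begin{Prop}
There are a complete simplicial toric $4$-fold and a smooth complete toric $8$-fold, each of which carries a big divisor that is nonnegative on every primitive relation and is not nef.
\end{Prop}

\proof
Let $\Sigma$ be either $\Delta_1$ or the fan of $X_{\rm III}$. In both cases there is a divisor $\sum b_xD_x$ with positive integer coefficients which vanishes on every primitive relation: the anti-canonical divisor in the first case, and $H$ in the second. In $N\oplus\Z$, put $\tilde{x}=(x,b_x)$ for $x\in\G(\Sigma)$, and $y_{\pm}=(0,\pm1)$. The sets $\{\tilde{x}\mid x\in\sigma\}\cup\{y_+\}$ and $\{\tilde{x}\mid x\in\sigma\}\cup\{y_-\}$, where $\sigma$ runs over the maximal faces of $\Sigma$, are the maximal faces of a complete simplicial fan. This fan is smooth if $\Sigma$ is smooth. Its primitive relations are $y_++y_-=0$ and those of $\Sigma$ with each $x$ replaced by $\tilde{x}$.

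The divisor $E=D_{y_+}+D_{y_-}$ is nonnegative on all of these relations. Adding half of the last coordinate to $\varphi_E$ makes it positive at every generator, so $E$ is big. Choose a relation $\sum c_xx=0$ with all $c_x>0$. Then $\sum c_x\tilde{x}$ is a positive multiple of $y_+$, while $\varphi_E(\tilde{x})=0$ for all $x$ and $\varphi_E(y_+)=1$. Hence $\varphi_E$ is not convex.\qed

\end{document}
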